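\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pj}{\mathsf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Sequential Secret-Key Generation with Two-Way Rate-Limited Communication: Arbitrary Sources and the Gaussian Capacity at Weak Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider secret-key generation over a two-way rate-limited public channel when the eavesdropper has side information. Chou and Bloch proved that, for degraded sources, reconciliation followed by privacy amplification attains the lower bound of Csisz\'ar and Narayan. We show that such sequential strategies attain the capacity itself for every source, and that the capacity can exceed that bound by an arbitrarily large factor, even for degraded binary symmetric sources. Our main result is a formula, with a matching converse, for the leading term of the two-way one-round capacity of weakly correlated Gaussian sources. It holds at all positive communication rates, whether or not the source is degraded, and no fixed number of letters in the known bounds attains it. We also find the leading term for any larger number of messages. A third message strictly helps and removes the effect of the eavesdropper's observation, and further messages add nothing at this order.
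\end{abstract}
\begin{IEEEkeywords}
Wiretap secret-key capacity, interactive communication, sequential strategies, Gaussian sources, I-MMSE relation
\end{IEEEkeywords}

\section{Introduction}
In the source model of key generation \cite{Maurer,AC}, Alice and Bob observe correlated data and discuss in public in order to agree on a key. The key must be hidden from Eve, who hears the discussion and has correlated data of her own. The largest possible key rate is the wiretap secret-key (WSK) capacity.

When the rate of the discussion is limited, two situations are well understood. One is one-way communication, solved for discrete sources in \cite{CN} and for Gaussian sources in \cite{WO}. The other is interactive communication when Eve has no side information \cite{CN,Tyagi,LCV}. When Bob replies and Eve has side information, Csisz\'ar and Narayan \cite{CN} give a lower bound $R_{\rm WSK}$, and the layered bound of Gohari and Anantharam \cite{GA} refines it once rate constraints are attached. We are not aware of a matching converse, apart from cases that reduce to the two situations above.

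Chou and Bloch \cite{CB} asked what can be achieved by \emph{sequential} strategies, in which the users first agree on a string and then hash it. Their main theorem is that $R_{\rm WSK}$ is achievable in this way if $X-Y-Z$ is a Markov chain. They suggest that this hypothesis may be a limitation of the sequential design. This leaves two questions: whether the hypothesis is needed, and whether $R_{\rm WSK}$ is the right rate when it holds.

Related later work assumes unlimited communication. Gohari, G\"unl\"u and Kramer \cite{GGK} show that the bound of \cite{GA} is not tight for a non-degraded erasure source, and Pauwels, Gisin and Renner \cite{PGR} exhibit secret correlations from which no key can be distilled. For degraded sources and unlimited communication, however, one message is optimal \cite{AC}, so those results do not decide either question.

Our contributions are the following.
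\begin{itemize}
\item Sequential strategies achieve the WSK capacity of every source, for any number of messages (Theorem~\ref{th:seq}). In particular they achieve $R_{\rm WSK}$ with no Markov hypothesis.
\item For Gaussian sources whose correlations are of order $\rho\to0$, we determine the capacity up to $o(\rho^2)$, at all positive rates, for
\begin{enumerate}
\item two messages, which is the model of \cite{CB} (Theorem~\ref{th:two});
\item three or more messages (Theorem~\ref{th:three}).
\end{enumerate}
\item The known bounds are not tight for degraded sources. No fixed block length suffices for Gaussian sources (Proposition~\ref{pr:gauss}), and the single-letter bounds lose an unbounded factor for binary symmetric sources (Proposition~\ref{pr:bin}).
\end{itemize}

Theorem~\ref{th:seq} is a short combination of the method of Maurer and Wolf \cite{MW} with the strong functional representation lemma \cite{LE}. The Gaussian schemes are a form of advantage distillation (see \cite{Maurer}, and \cite{Naito} for Gaussian observations), in which a user announces a subspace that holds an unusually large share of the energy of its observation. Most of the work is in the converse of Theorem~\ref{th:two}. There we deform Eve's observation continuously into Alice's and differentiate with the I-MMSE relation \cite{GSV}. This is a continuous analogue of the Csisz\'ar sum identity \cite{CK}. MMSE converses for Gaussian wiretap channels appear in \cite{EU}, and the observation process we use is the one underlying Eldan's stochastic localization \cite{Eldan}.

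The results have two limitations.
\begin{itemize}
\item For a general source, our expression for the capacity is a multi-letter one.
\item The Gaussian formulas give the leading term as $\rho\to0$. We do not determine the capacity at a fixed correlation.
\end{itemize}

Section~\ref{sec:model} sets up the model and recalls the known bounds. Sections~\ref{sec:seq}--\ref{sec:gap} state the results, and the appendices contain the proofs.

\section{Notation}
Logarithms are natural and rates are in nats. We write $[x]^+=\max(x,0)$, $U^i=(U_1,\dots,U_i)$, and
$d(\theta\|\alpha)=\theta\log\frac{\theta}{\alpha}+(1-\theta)\log\frac{1-\theta}{1-\alpha}$.
The Euclidean norm is $|\cdot|$ and the positive semidefinite order is $\preceq$. A scalar function acts on a symmetric matrix through its eigenvalues. Throughout, $R_1,R_2\in(0,\infty)$ and $r\ge2$.

\section{Problem Statement and Background}\label{sec:model}
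\subsection{Source Model}
Alice, Bob and Eve observe $X^n$, $Y^n$ and $Z^n$, which form $n$ independent copies of a triple $(X,Y,Z)$ with Polish alphabets.

\begin{defn}
In an $r$-message strategy, the users publish finite-valued messages $A=(A_1,\dots,A_r)$. Alice sends those of odd index and Bob those of even index. Each message is a function of the sender's observation and the earlier messages, and
\[
\sum_{j\text{ odd}}H(A_j)\le nR_1,\qquad \sum_{j\text{ even}}H(A_j)\le nR_2 .
\]
Alice computes $K$ from $(X^n,A)$ and Bob computes $\hat K$ from $(Y^n,A)$, both in a set $\mathcal K$ of size $\lceil e^{nR}\rceil$. The rate $R$ is achievable if, along a sequence of strategies,
\[
\mathbb P[K\ne\hat K]\to0,\qquad \log|\mathcal K|-H(K|Z^nA)\to0 .
\]
The supremum of achievable rates is $C_r=C_r(R_1,R_2)$.
\end{defn}
The second condition combines strong secrecy and strong uniformity. Thus $C_2$ is the two-way one-round capacity $C_{\rm WSK}(R_1,R_2)$ of \cite{CB}.

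\subsection{Known Bounds}
The bound of \cite{CN} used in \cite{CB} is
\[
R_{\rm WSK}=\sup\Big([I(U;Y)-I(U;Z)]^++[I(V;X|U)-I(V;Z|U)]^+\Big).
\]
The supremum is over $U-X-YZ$ and $V-YU-XZ$ with $I(U;X|Y)\le R_1$ and $I(V;Y|XU)\le R_2$, where $I(U;X)$ and $I(V;Y|U)$ are finite. We compare our results with the following stronger benchmark.

\begin{defn}
A \emph{$k$-letter chain} is a sequence $U_1,\dots,U_s$. Each $U_i$ has a speaker, Alice or Bob, whose observation is $S_i\in\{X^k,Y^k\}$; the other user's observation is $L_i$. The variable $U_i$ is generated from $(S_i,U^{i-1})$ by a channel, with $I(U_i;S_i|U^{i-1})<\infty$. Its \emph{cost} is $I(U_i;S_i|L_iU^{i-1})$.

The chain is \emph{admissible} if the speakers form $r$ alternating, possibly empty, runs beginning with Alice, and if the total costs of Alice and Bob are at most $kR_1$ and $kR_2$. Its \emph{value} is
\begin{equation}\label{eq:value}
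\frac1k\max_{1\le\zeta\le s}\ \sum_{i\ge\zeta}\big[I(U_i;L_i|U^{i-1})-I(U_i;Z^k|U^{i-1})\big].
\end{equation}
The supremum of the values of admissible $k$-letter chains is $R_r^{(k)}$.
\end{defn}
For $k=1$, \eqref{eq:value} is the expression of \cite[Th.~7]{GA}. The chains $(U)$ and $(U,V)$ show that $R_{\rm WSK}\le R_2^{(1)}$.

\subsection{Sequential Strategies}
A sequential strategy \cite{CB} has two phases. In \emph{reconciliation}, the users exchange their messages and obtain a common string with vanishing error probability. In \emph{privacy amplification}, they apply an extractor with a public seed to that string. We use two-universal hashing as the extractor. Its seed can be fixed in advance and therefore costs no communication.

\section{Sequential Strategies Achieve the Capacity of Every Source}\label{sec:seq}
\begin{thm}\label{th:seq}
For every source, $C_r=\sup_kR_r^{(k)}$. Every rate below $C_r$ is achievable by a sequential strategy whose reconciliation phase consists of blockwise quantization and Slepian--Wolf coding.
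\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:seq}.\end{IEEEproof}

Since $R_{\rm WSK}\le R_2^{(1)}$, the main theorem of \cite{CB} holds without the hypothesis $X-Y-Z$. The next two sections show how much is gained by replacing $R_{\rm WSK}$ with $C_2$.

\section{Capacity of Weakly Correlated Gaussian Sources}\label{sec:gauss}
Fix $\gamma>0$ and $\kappa\in\mathbb R$. For $\rho>0$, consider
\begin{equation}\label{eq:source}
Y=\rho X+N,\qquad Z=\rho(\gamma Y+\kappa X)+N',
\end{equation}
where $X,N,N'$ are independent standard Gaussians. Up to $O(\rho^2)$, the correlation coefficients of $(X,Y)$, $(Y,Z)$ and $(X,Z)$ are $\rho$, $\gamma\rho$ and $\kappa\rho$. The source is degraded exactly when $\kappa=0$.

\subsection{Two Messages}
Define
\begin{equation}\label{eq:Psi}
\Psi=\sup\Big\{(\alpha-\gamma^2\theta)\big(1-e^{-2R_2/\theta}\big):\ 0<\theta<\alpha<1,\ d(\theta\|\alpha)\le2R_1\Big\}.
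\end{equation}

\begin{thm}\label{th:two}
For the source \eqref{eq:source}, as $\rho\to0$,
\[
C_2(R_1,R_2)=\frac{\rho^2}{2}\,\Psi+o(\rho^2).
\]
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:ach} for achievability and Appendix~\ref{app:two} for the converse.\end{IEEEproof}

In the optimal scheme, Alice names a subspace that has a fraction $\theta$ of the dimensions and a fraction $\alpha$ of her energy. Bob quantizes the projection of his observation on it. Eve's observation has no excess energy there, so the users gain an advantage $\alpha-\gamma^2\theta$. The result does not depend on $\kappa$.

\subsection{Three or More Messages}
\begin{thm}\label{th:three}
For the source \eqref{eq:source}, as $\rho\to0$ and uniformly in $r\ge3$,
\[
C_r(R_1,R_2)=\frac{\rho^2}{2}\big(1-e^{-2(R_1+R_2)}\big)+o(\rho^2).
\]
The same expansion holds if Eve has no side information.
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:ach} for achievability and Appendix~\ref{app:three} for the converse.\end{IEEEproof}

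\begin{rem}
By Lemma~\ref{lem:dual} in Appendix~\ref{app:lem}, for every $\gamma>0$,
\begin{equation}\label{eq:order}
1-e^{-2R_1}<\Psi<1-e^{-2(R_1+R_2)} .
\end{equation}
For $\kappa=0$, the left side is the coefficient of $\rho^2/2$ in the one-way capacity \cite{WO}. Hence one, two and three messages give three different capacities for weakly correlated degraded sources.
\end{rem}

\begin{ex}
Let $\kappa=0$, $\gamma=1$, $R_1=0.01$ and $R_2=1$. The coefficient of $\rho^2/2$ is about $0.020$ with one message, at least $0.097$ with two (take $\theta=1/2$), and about $0.867$ with three.
\end{ex}

\section{Scenarios for Which the Known Bounds Are Not Tight}\label{sec:gap}
\subsection{Gaussian Sources}
The supremum over $k$ in Theorem~\ref{th:seq} cannot be truncated at any fixed $k$, even for degraded sources.
\begin{prop}\label{pr:gauss}
For the source \eqref{eq:source} and every $k$, $\ \limsup_{\rho\to0}R_2^{(k)}/C_2<1$.
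\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:gap}.\end{IEEEproof}

\subsection{Degraded Binary Symmetric Sources}
\begin{prop}\label{pr:bin}
Let $X$ be uniform on $\{\pm1\}$, and let $X-Y-Z$, where both channels are binary symmetric with crossover probability $(1-\rho)/2$. If $R_1\le\frac12$ and $R_2\ge\frac12\log3$, then
\[
R_{\rm WSK}\le R_2^{(1)}\le\rho^2R_1+O(\rho^3),\qquad C_2\ge\rho^2\sqrt{R_1/8}-O(\rho^3).
\]
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:gap}.\end{IEEEproof}
This source belongs to the binary family studied in \cite{CB}. Taking $R_1$ small and then $\rho$ small makes $C_2/R_{\rm WSK}$ as large as desired.

\section{Concluding Remarks}
Handling reliability first and secrecy afterwards loses nothing with two-way communication. The loss in the earlier rates comes from single-letter quantization, and for weakly correlated Gaussian sources we have identified what should replace it. The Gaussian capacity at a fixed correlation remains open, as does the counterpart of \eqref{eq:Psi} for binary sources.

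\appendices
\section{Proof of Theorem~\ref{th:seq}}\label{app:seq}
Call a chain a \emph{quantizer chain} if each $U_i$ is a finite-valued function of $(S_i,U^{i-1})$. Since $R_1,R_2>0$, a vanishing excess in the communication rates can be absorbed by leaving a vanishing fraction of the samples unused. The theorem therefore follows from the three steps below.

\subsection{The Value of a Quantizer Chain Is Sequentially Achievable}
The cost of $U_i$ is $c_i=H(U_i|L_iU^{i-1})$. The sum in \eqref{eq:value} equals $H(U^s|E)-\sum_{i\ge\zeta}c_i$, where $E=(Z^k,U^{\zeta-1})$. Take $m$ independent blocks and $\eta>0$, and call a quantity negligible if it is exponentially small in $m$.

For finite-valued $U$ and arbitrary $E'$, we have $\E[1/p(U|E')]\le|\mathcal U|$. By Chernoff's bound, a sum of $m$ independent copies of $-\log p(U|E')$ is within $m\eta$ of its mean, except with negligible probability.

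\emph{Reconciliation.} For $i=1,\dots,s$, the speaker sends a random hash, of length $m(c_i+2\eta)$, of the $m$ values of $U_i$. The listener searches the sequences whose conditional probability is at least $e^{-m(c_i+\eta)}$. There are at most $e^{m(c_i+\eta)}$ of them, so the error probability is negligible. Fix hash functions for which this holds. Consecutive hashes from one speaker form one message. The common string consists of the $m$ values of $U^s$. Up to a negligible variational distance, we may analyze the error-free transcript.

\emph{Privacy amplification.} Give Eve $E$ in every block. This determines the hashes with $i<\zeta$. The others have total length $l=m\sum_{i\ge\zeta}(c_i+2\eta)$, so their conditional probability is below $e^{-l-m\eta}$ with probability at most $e^{-m\eta}$. Outside a negligible event, the conditional probability of the common string given all of Eve's data is thus at most $\exp(-mH(U^s|E)+l+2m\eta)$.

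By the leftover hash lemma \cite{RW}, a two-universal hash of length $mH(U^s|E)-l-3m\eta$ is within negligible variational distance $\delta$ of a uniform key independent of Eve's data. This holds on average over the seed, hence for some fixed seed. The secrecy index $\log|\mathcal K|-H(K|Z^{km}A)$ is then $O(m\delta+\delta\log(1/\delta))$, which vanishes. Finally let $\eta\to0$.

\subsection{Every Chain Is Approximated by Quantizer Chains}
The conditional strong functional representation lemma \cite[Th.~1 and the following remark]{LE} states the following. If $I=I(U;S|T)<\infty$, then $U$ can be realized as a function of $(S,T,\Omega)$, with $\Omega$ independent of $(S,T)$ and $H(U|T\Omega)\le I+O(\log(I+2))$.

Apply it successively to $n$ copies of the chain, written in bold, with $\Omega_1,\dots,\Omega_s$ independent of each other and of the source. Put $\Omega=\Omega^s$. For $E\in\{L_i,Z^k\}$,
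\begin{align}
H(\mathbf U_i|\mathbf E\,\mathbf U^{i-1}\Omega)
&\le H(\mathbf U_i|\mathbf U^{i-1}\Omega_i)-I(\mathbf U_i\Omega_i;\mathbf E|\mathbf U^{i-1})\nonumber\\
&\le nI(U_i;S_i|EU^{i-1})+o(n).\label{eq:sfrl}
\end{align}
On the other hand,
\[
H(\mathbf U^s|\mathbf Z\,\Omega)=I(\mathbf U^s\Omega;\mathbf X\mathbf Y|\mathbf Z)\ge n\sum_iI(U_i;S_i|Z^kU^{i-1}).
\]
So for $E=Z^k$, \eqref{eq:sfrl} is an equality up to $o(n)$ for each $i$. On average over $\Omega$, the deterministic chain given by $\Omega$ therefore has asymptotically no larger costs and no smaller value, with the same $\zeta$.

The mean of an integrable vector in $\mathbb R^3$ is a finite convex combination of its values. Time sharing among finitely many values of $\Omega$ thus gives one deterministic chain, on a longer block, that approximates the two total costs and the value. Its variables are discrete with finite entropy. Choose a large finite set for each variable, and as soon as one variable leaves its set, replace it and all later ones by an erasure symbol. This is a quantizer chain. All the conditional entropies converge as the sets increase, because the entropy of each $U^i$ given its truncation tends to zero.

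\subsection{Every Strategy Gives a Quantizer Chain}
Take $k=n$ and $U_j=A_j$ for $j\le r$. Let $U_{r+1}$ be the key of the sender of $A_r$, and let $\zeta=r+1$. By Fano's inequality the cost of $U_{r+1}$ is $o(n)$, and $H(U_{r+1}|Z^nA)\ge nR-o(n)$. The value is at least $R-o(1)$.\hfill\IEEEQED

\section{Two Lemmas}\label{app:lem}
\subsection{An Expansion for Fixed Block Length}
Fix $k$ and write $X,Y,Z$ for $X^k,Y^k,Z^k$. Let $P$ be the law of \eqref{eq:source}, and let $Q$ make all coordinates independent standard Gaussians. Then
\begin{equation}\label{eq:dens}
dP/dQ=1+\rho\ell+O(\rho^2)\ \text{ in }L^3(Q),\qquad \ell=X\cdot Y+Z\cdot(\gamma Y+\kappa X).
\end{equation}
The source of Proposition~\ref{pr:bin} also satisfies \eqref{eq:dens}, with $Q$ uniform, $\gamma=1$ and $\kappa=0$. In both cases $X$ has the same law under $P$ and $Q$.

Given a chain, extend $Q$ with the same channels; \eqref{eq:dens} is unchanged. For a prefix $T$ of the chain, $X$ and $Y$ are independent given $T$ under $Q$, and $Z$ is independent of $(X,Y,T)$. Denote the conditional means and covariances under $Q$ by $m_T^X,m_T^Y,\Sigma_T^X,\Sigma_T^Y$. Mutual informations always refer to $P$.

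\begin{lem}\label{lem:exp}
The following hold uniformly over all $k$-letter chains and prefixes $T$.

(a) If $T$ is followed by a group $V$ of Bob's variables and $\Delta=m^Y_{TV}-m^Y_T$, then
\[
I(V;X|T)=\tfrac{\rho^2}{2}\E_Q[\Delta^\top\Sigma^X_T\Delta]+O(\rho^3),\qquad
I(V;Z|T)=\tfrac{\rho^2}{2}\gamma^2\,\E_Q|\Delta|^2+O(\rho^3).
\]
For Alice's variables, exchange $X$ with $Y$ and replace $\gamma$ by $\kappa$.

(b) $I(X;Y|T)=\frac{\rho^2}{2}\E_Q\tr(\Sigma^X_T\Sigma^Y_T)+O(\rho^3)$.

(c) In the Gaussian case, let $J\succ0$ be a function of $T$, with $J$ bounded and $\log\det J$ bounded in $L^2(Q)$. Then, with a constant that depends on these bounds,
\[
2I(T;Y|X)\ge\E_Q\big[k+\log\det J-\tr(J\Sigma^Y_T)\big]-O(\rho).
\]
The same holds with $X$ and $Y$ exchanged.
\end{lem}
\begin{IEEEproof}
Let $D(W)$ be the divergence between the laws of a variable $W$ under $P$ and $Q$. For $x\ge-1$ we have $|(1+x)\log(1+x)-x-x^2/2|\le|x|^3/2$. Since conditional expectation contracts $L^3$, \eqref{eq:dens} gives, uniformly in $W$,
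\[
D(W)=\tfrac{\rho^2}{2}\E_Q\big[\E_Q[\ell|W]^2\big]+O(\rho^3).
\]
If $W_1$ and $W_2$ are independent given $T$ under $Q$, then
\[
I(W_1;W_2|T)=D(TW_1W_2)-D(TW_1)-D(TW_2)+D(T).
\]
In each term needed for (a) and (b), $\E_Q[\ell|\cdot]$ is obtained by replacing $X,Y,Z$ in $\ell$ by their conditional means. Expanding the squares gives (a) and (b).

For (c), comparison with a Gaussian density gives
\[
2h(Y|XT)\le\E_P\big[k\log2\pi-\log\det J+(Y-m^Y_T)^\top J(Y-m^Y_T)\big].
\]
By Cauchy--Schwarz, replacing $\E_P$ by $\E_Q$ changes this by $O(\rho)$. Both $2h(Y|X)$ and $2h(X|Y)$ equal $k\log(2\pi e)+O(\rho^2)$.
\end{IEEEproof}

\subsection{The Dual Form of $\Psi$}
\begin{lem}\label{lem:dual}
Inequalities \eqref{eq:order} hold. There are $\lambda,\nu>0$, $\mu>1$ and $g\in(0,1)$ such that $\lambda/\mu<1<\lambda/(\mu-g)$,
\begin{equation}\label{eq:dual}
\Psi=\mu-\lambda+\lambda\log(\lambda/\mu)+2\lambda R_1+2\nu R_2,
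\end{equation}
and
\[
\psi(x):=\lambda\log\frac{\mu}{\mu-x}-\gamma^2x+\nu\log(1-x)\le0\qquad(0\le x<1),
\]
with equality only at $x=0$ and $x=g$.
\end{lem}
\begin{IEEEproof}
For given $\theta$, the best $\alpha$ in \eqref{eq:Psi} satisfies $d(\theta\|\alpha)=2R_1$. As $\theta\to0$, both $\alpha$ and the objective tend to $\alpha_0=1-e^{-2R_1}$. Since $d(\theta\|\alpha)=-\log(1-\alpha)-\theta\log(1/\theta)+O(\theta)$, we have $(\alpha-\alpha_0)/\theta\to\infty$. So the objective exceeds $\alpha_0$ for small $\theta$.

As $\theta\to1$, we have $1-\alpha\le(1-\theta)e^{-2R_1/(1-\theta)}=o(1-\theta)$. The objective tends to $(1-\gamma^2)(1-e^{-2R_2})$, and it does so from above if this limit is positive. The supremum is therefore attained at an interior point $(\theta,\alpha)$.

At that point put
\begin{gather*}
g=1-e^{-2R_2/\theta},\qquad s_1=\frac\alpha\theta>1,\qquad s_2=\frac{1-\alpha}{1-\theta}<1,\\
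\lambda=\frac{g}{1/s_2-1/s_1},\qquad\mu=\frac\lambda{s_2},\qquad\nu=(1-g)(s_1-\gamma^2).
\end{gather*}
Then $\lambda/(\mu-g)=s_1$ and $\psi'(g)=0$, and $\nu>0$ because $\Psi>0$. The Lagrange condition in $\alpha$ shows that $\lambda$ is the multiplier of the constraint. The condition in $\theta$ is
\begin{equation}\label{eq:foc}
-\gamma^2g+\nu\log(1-g)=\lambda\log(s_2/s_1),
\end{equation}
which says that $\psi(g)=0=\psi(0)$.

The function $(\mu-x)(1-x)\psi'(x)$ is a strictly concave quadratic polynomial. It vanishes at $g$ and, by Rolle's theorem, at a point of $(0,g)$. Its value $-\nu(\mu-1)$ at $x=1$ is therefore negative, so $\mu>1$. Moreover $\psi$ decreases, then increases up to $g$, then decreases. This proves the claim on $\psi$.

Substitute $2R_1=-\theta\log s_1-(1-\theta)\log s_2$ and $2R_2=-\theta\log(1-g)$ in \eqref{eq:dual}. By \eqref{eq:foc}, the right side becomes $\mu-\lambda-\gamma^2\theta g$. This equals $\Psi$, because $\lambda=\theta s_1(\mu-g)+(1-\theta)s_2\mu=\mu-\alpha g$.

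Finally, Jensen's inequality gives $\log(1-\alpha g)\ge\theta\log(1-g)-d(\theta\|\alpha)=-2(R_1+R_2)$. Hence $\Psi<\alpha g\le1-e^{-2(R_1+R_2)}$.
\end{IEEEproof}

\section{Achievability in Theorems~\ref{th:two} and~\ref{th:three}}\label{app:ach}
By Theorem~\ref{th:seq} it suffices to exhibit admissible chains. Their block length $k$ is large but does not depend on $\rho$.

A \emph{$(j,\alpha)$-selection} for $x\in\mathbb R^k$ is a Haar-distributed orthogonal projection $\Pj$ of rank $j$, conditioned on $|\Pj x|^2\ge\alpha|x|^2$. This event has probability $p=\mathbb P[\mathrm{Beta}(\frac j2,\frac{k-j}2)\ge\alpha]$ for every $x\ne0$. The density of the selection with respect to Haar measure is at most $1/p$, so its cost is at most $-\log p$. If $j/k\to\theta\in[0,\alpha)$, the beta density and Stirling's formula give
\[
-\log p=\tfrac k2\,d(\theta\|\alpha)+o(k).
\]
Suppose the selection is made for a standard Gaussian $X$. By symmetry, given $\Pj$, the vector $X$ is centered, and its covariance acts as a scalar on each of the range and the kernel of $\Pj$. Moreover $\E[|\Pj X|^2\mid\Pj]=\alpha'k$ for a constant $\alpha'\in[\alpha,1]$.

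\subsection{Two Messages}
Let $\theta<\alpha$ with $d(\theta\|\alpha)<2R_1$. Put $j=\lfloor\theta k\rfloor$ and $g=1-e^{-2R_2/\theta}$. Alice's variable $U_1=\Pj$ is a $(j,\alpha)$-selection for $X$. Bob's variable is
\begin{equation}\label{eq:V}
U_2=\Pj\big(\sqrt g\,Y+\sqrt{1-g}\,N''\big),
\end{equation}
where $N''$ is an independent standard Gaussian vector. Its cost is $-\frac j2\log(1-g)\le kR_2$, so the chain is admissible for large $k$. Under $Q$, $\Delta=\sqrt g\,U_2$ has conditional covariance $g\Pj$. By Lemma~\ref{lem:exp}(a) with $\zeta=2$, the value is at least $\frac{\rho^2}2g(\alpha-\gamma^2\theta)-O(\rho^3)$. Optimizing gives $\liminf 2C_2/\rho^2\ge\Psi$.

\subsection{Three Messages}
Let $0<\alpha_i<1-e^{-2R_i}$ for $i=1,2$, let $g\in(\alpha_2,1)$, and let $\epsilon>0$. Use the following chain.
\begin{itemize}
\item Alice's $U_1=\Pj$ is a $(1,\alpha_1)$-selection for $X$.
\item Bob's $U_2$ is given by \eqref{eq:V}. His $U_3=\Pj'$ is a $(1,\alpha_2)$-selection for $Y-\Pj Y$ inside the kernel of $\Pj$.
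\item Alice's $U_4$ is $\Pj'(X+\epsilon N''')$, with $N'''$ an independent standard Gaussian vector.
\end{itemize}
The costs of $U_2$ and $U_4$ are $O(\log k)$, so the chain is admissible for large $k$.

Apply Lemma~\ref{lem:exp}(a) with $\zeta=2$, in units of $\rho^2/2$. The variable $U_2$ contributes $g(\alpha_1'k-\gamma^2)$. The variable $U_3$ contributes $0$, since $\Delta=0$ by symmetry. For $U_4$, the symmetry $X\mapsto2\Pj'X-X$ shows that $\Delta$ lies in the range of $\Pj'$, and
\[
\E_Q|\Delta|^2\ge\E_Q|\Pj'X|^2-\epsilon^2\ge1-\alpha_1'-\epsilon^2.
\]
The variance of $Y$ in that direction, given $U^3$, is at least $\alpha_2(k-1)$. So $U_4$ contributes at least $(\alpha_2(k-1)-\kappa^2)(1-\alpha_1'-\epsilon^2)$ for large $k$. Since $g>\alpha_2$ and $\alpha_1'\ge\alpha_1$,
\[
\liminf_{\rho\to0}2C_3/\rho^2\ge g\alpha_1+\alpha_2(1-\alpha_1-\epsilon^2)-O(1/k).
\]
Let $k\to\infty$, and then $g\to1$, $\epsilon\to0$ and $\alpha_i\to1-e^{-2R_i}$.\hfill\IEEEQED

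\section{Converse of Theorem~\ref{th:two}}\label{app:two}
Lemma~\ref{lem:exp} cannot be applied to a whole strategy, because the block length tends to infinity before $\rho$ tends to zero. We need estimates that are uniform in $n$.

Consider two-message strategies achieving a rate $R$. Write $X,Y$ for $X^n,Y^n$, and put $F=(A,\hat K)$. Then $F$ is a function of $(A_1,Y)$. Secrecy and Fano's inequality give
\begin{equation}\label{eq:fano}
nR\le H(\hat K|AZ^n)-H(\hat K|AX)+o(n),\qquad H(F|X)\le nR_2+o(n).
\end{equation}
For random vectors let $\langle a,b\rangle=\frac1n\E[a\cdot b]$, and for random symmetric matrices let $\langle a,b\rangle=\frac1n\E\tr(ab)$. In both cases $\|a\|^2=\langle a,a\rangle$.

Take $\lambda,\mu,\nu$ from Lemma~\ref{lem:dual}, and fix a small $\eta>0$. Constants in $O(\cdot)$ may depend on $\eta,\gamma,\kappa,R_1,R_2$, but not on $n$, $\rho$ or the strategy. The constant $C$ does not depend on $\eta$ either.

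\subsection{Interpolating Observers}
Let $B,B'$ be independent Brownian motions in $\mathbb R^n$, independent of $(X,Y)$. For $t\ge0$ and $\beta\in[0,2]$, put
\[
X(t)=tX+B(t),\qquad Z(\beta)=\beta\rho(\gamma Y+\kappa X)+B'(\beta).
\]
We identify $Z^n$ with $Z(1)$. Let $\F=\F_{t,\beta}$ be generated by $A_1$ and these two processes up to times $t$ and $\beta$. Define
\[
\Phi(t,\beta)=-H(\hat K|A,\F),\qquad \Pi=\E[\,\cdot\,|F,\F]-\E[\,\cdot\,|A,\F].
\]
The operator $\Pi$ is an orthogonal projection. It annihilates $\F$-measurable vectors and commutes with multiplication by $\F$-measurable matrices.

We have $\Phi(t,\beta)-\Phi(0,\beta)=I(X;X(t)|A,Z(\beta))-I(X;X(t)|F,Z(\beta))$, and there is a similar identity in $\beta$. The I-MMSE relation \cite{GSV} says that the derivative of the mutual information in the signal-to-noise ratio is half the MMSE. Hence
\begin{equation}\label{eq:immse}
\partial_t\Phi=\tfrac n2\|\Pi X\|^2,\qquad\partial_\beta\Phi=\tfrac{n\rho^2}2\|\Pi(\gamma Y+\kappa X)\|^2 .
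\end{equation}
The MMSEs involved are monotone and continuous in each of $t$ and $\beta$, hence jointly continuous. So $\Phi$ is continuously differentiable.

Put $v_\beta=(1+\beta\gamma^2\rho^2)^{-1/2}$ and $\rho_\beta=\rho v_\beta(1-\beta\gamma\kappa\rho)=\rho(1+O(\rho))$. Gaussian regression of $Y$ on $(X,Z(\beta))$ gives
\begin{equation}\label{eq:reg}
Y=v_\beta\tilde Y+\gamma\rho v_\beta^2Z(\beta),\qquad \tilde Y=\rho_\beta X+N_\beta,
\end{equation}
where $N_\beta$ is standard Gaussian and independent of $X$, $B$ and $(Z(s))_{s\le\beta}$. Define
\[
\xi=\rho_\beta^{-1}\big(\E[X|\F,Y]-\E[X|\F]\big),\qquad\Sigma=\Cov(X|\F).
\]
Because $F$ is a function of $(A_1,Y)$, we have $\Pi X=\rho_\beta\Pi\xi$.

Let $M(s)=\|X-\E[X|A_1,X(s)]\|^2$. Then $M(s)\le1/(1+s)$, and the I-MMSE relation gives
\begin{equation}\label{eq:R1}
\int_0^\infty\Big(\frac1{1+s}-M(s)\Big)ds\le\frac2nH(A_1)\le2R_1 .
\end{equation}
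We also use the standard identity $-M'(s)=\|\Cov(X|A_1,X(s))\|^2$ \cite{PP}.

Given $X$, the vectors $X(t)$, $Z(\beta)$ and $\tilde Y$ are independent Gaussian observations of $X$. The first two have total signal-to-noise ratio $\tau_1=t+\beta\rho^2v_\beta^2(\kappa+\gamma\rho)^2$, and all three have $\tau_2=\tau_1+\rho_\beta^2$. Therefore
\begin{equation}\label{eq:M}
\|\xi\|^2=\frac{M(\tau_1)-M(\tau_2)}{\rho_\beta^2},\qquad\|\Sigma\|^2=-M'(\tau_1),\qquad\langle\xi,N_\beta\rangle=M(\tau_2).
\end{equation}
The last identity follows from $\langle\xi,\tilde Y\rangle=M(\tau_1)$ and $\rho_\beta\langle\xi,X\rangle=M(\tau_1)-M(\tau_2)$.

\subsection{The Path from Eve to Alice}
Put $w=w(t)=\mu+\lambda t>1$. The integral $\int_0^\infty\frac{\lambda^2\,dt}{w(w-x)}$ increases from $0$ to $\infty$ as $x$ runs over $(-\infty,\mu)$. Let $x_0$ be the point where it equals $\gamma^2$, and set
\[
c(t)=\frac{\lambda^2}{w(w-x_0)},\qquad\beta(t)=u+\gamma^{-2}\int_t^\infty c(s)\,ds .
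\]
The shift $u\in[0,\sqrt\rho]$ will be chosen in the last step. By \eqref{eq:R1}, there is a time $t_1\ge1/\eta$, bounded in terms of $\eta$ and $R_1$ only, such that
\begin{equation}\label{eq:t1}
(t_1+2)M(t_1+1)\ge1-\eta .
\end{equation}
Integrals in $t$ below are along the path $(t,\beta(t))$.

On this path, $\tau_1$ has derivative $1+O(\rho^2)$. For fixed $s$, the times $t$ with $\tau_1<s<\tau_2$ therefore lie below $s$ and have measure at most $\rho^2(1+O(\rho))$. By \eqref{eq:M} and Fubini's theorem,
\begin{equation}\label{eq:fub}
\int_0^{t_1}w\|\xi\|^2dt\le(1+O(\rho))\int_0^{t_1+1}w|M'|\,ds,\qquad
\int_0^{t_1}\big(\|\xi\|^2+\|\Sigma\|^2\big)dt=O(1).
\end{equation}

At the start of the path, \eqref{eq:immse} gives $\Phi(0,1+u)-\Phi(0,1)=O(n\rho^2u)$. At its end,
\[
-H(\hat K|AX)-\Phi(t_1,\beta(t_1))\le I(X;Y|\F)\le\tfrac n2\rho_\beta^2M(t_1)\le\tfrac n2\rho_\beta^2\eta .
\]
Along the path, \eqref{eq:reg} gives $\Pi(\gamma Y+\kappa X)=\gamma v_\beta\Pi N_\beta+O(\rho)\Pi\xi$. Combining these facts with \eqref{eq:fano}, \eqref{eq:immse} and \eqref{eq:fub},
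\begin{equation}\label{eq:path}
\frac{2R}{\rho^2}\le\int_0^{t_1}\big(\|\Pi\xi\|^2-c\|\Pi N_\beta\|^2\big)dt+\eta+O(\sqrt\rho)+o(1),
\end{equation}
where $o(1)$ refers to $n\to\infty$ at fixed $\rho$.

\subsection{Splitting the Integrand}
Define
\[
\phi=\Pi N_\beta,\qquad G=\E[\phi\phi^\top|\F],\qquad\Lambda=\lambda(wI-G)^{-1},\qquad\chi=\Lambda(\phi-GN_\beta).
\]
Since $\E[N_\beta N_\beta^\top|\F]=I$, we have $0\preceq G\preceq I$. Also $\E[\phi N_\beta^\top|\F]=G$, so
\begin{equation}\label{eq:orth}
\E[\chi N_\beta^\top|\F]=0 .
\end{equation}
The functional $\mathcal Q(a)=\|\Pi a\|^2-w\|a-\frac\lambda wN_\beta\|^2$ is concave because $w>1$. At $a=\Lambda N_\beta$, its gradient is $2\chi$, since $w\Lambda-\lambda I=\Lambda G$. Its value there is
\[
\tfrac1n\E\tr\big[\Lambda^2G-w(\Lambda-\tfrac\lambda wI)^2\big]=\tfrac1n\E\tr\big[\tfrac{\lambda^2}{w}G(wI-G)^{-1}\big].
\]
Bound $\mathcal Q(\xi)$ by the tangent at this point, and use \eqref{eq:orth} and $\|\Pi N_\beta\|^2=\frac1n\E\tr G$. This gives
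\begin{equation}\label{eq:split}
\|\Pi\xi\|^2-c\|\Pi N_\beta\|^2\le w\big\|\xi-\tfrac\lambda wN_\beta\big\|^2+\tfrac1n\E\tr f_t(G)+2\langle\chi,\xi\rangle,
\end{equation}
where
\[
f_t(x)=x\Big[\frac{\lambda^2}{w(w-x)}-c(t)\Big]^+ .
\]
We bound the first term with Alice's rate and the second with Bob's rate, and we show that the third is negligible.

\subsection{The First Term}
By \eqref{eq:M}, this term equals $w\|\xi\|^2-2\lambda M(\tau_2)+\lambda^2/w$. Integration by parts gives
\[
\int_0^{t_1+1}w|M'|\,ds=\mu M(0)-w(t_1+1)M(t_1+1)+\lambda\int_0^{t_1+1}M\,ds .
\]
Also $\int_0^{t_1}M(\tau_2)\,dt\ge\int_0^{t_1}M\,ds-O(\rho^2)$, and $\int_0^{t_1}M\,ds\ge\log(1+t_1)-2R_1$ by \eqref{eq:R1}. With \eqref{eq:fub} and \eqref{eq:t1}, the integral of the first term is at most
\begin{align}
&\mu-w(t_1+1)M(t_1+1)+\frac{\lambda}{1+t_1}+\lambda\log\frac{w(t_1)}{\mu(1+t_1)}+2\lambda R_1+O(\rho)\nonumber\\
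&\qquad\le\mu-\lambda+\lambda\log(\lambda/\mu)+2\lambda R_1+C\eta+O(\rho).\label{eq:first}
\end{align}

\subsection{The Second Term}
Let $\bar\F$ be generated by $X$, $B$ and $(Z(s))_{s\le2}$. It contains every $\F_{t,\beta}$ and is independent of $N_2$. Put $\bar\phi=\E[N_2|F,\bar\F]$ and $\bar G=\E[\bar\phi\bar\phi^\top|\bar\F]$. Given $\bar\F$, the error $N_2-\bar\phi$ has covariance $I-\bar G$. The Gaussian maximum-entropy bound and \eqref{eq:fano} give
\begin{equation}\label{eq:R2}
-\tfrac12\E\log\det(I-\bar G)\le I(F;N_2|\bar\F)\le H(F|X)\le nR_2+o(n).
\end{equation}
The vector $N_\beta-N_2$ is independent of $\F$ and has covariance $2(1-v_2/v_\beta)I=O(\rho^2)I$. So for every unit vector $a$,
\[
a^\top Ga\le\E\big[\E[a\cdot N_\beta|F,\bar\F]^2\,\big|\,\F\big]\le a^\top\E[\bar G|\F]\,a+O(\rho).
\]
On $[0,1]$, $f_t$ is nondecreasing, convex and uniformly Lipschitz. Weyl's eigenvalue inequality and the convexity of $\tr f_t(\cdot)$ therefore give $\E\tr f_t(G)\le\E\tr f_t(\bar G)+O(n\rho)$.

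For every $t$, the bracket in $f_t(x)$ has the sign of $x-x_0$. Hence, by Lemma~\ref{lem:dual},
\[
\int_0^\infty f_t(x)\,dt=\Big[\lambda\log\frac\mu{\mu-x}-\gamma^2x\Big]^+\le-\nu\log(1-x).
\]
With \eqref{eq:R2}, we obtain
\begin{equation}\label{eq:second}
\int_0^{t_1}\tfrac1n\E\tr f_t(G)\,dt\le2\nu R_2+O(\rho)+o(1).
\end{equation}

\subsection{The Third Term}
If $\xi$ were linear in $N_\beta$, this term would vanish by \eqref{eq:orth}. In general it is not, since $A_1$ may specify a code that Bob can decode. The next lemma shows that $\xi$ nevertheless behaves linearly when tested against a vector that does not depend on the latest part of $X(\cdot)$. For $t\ge\rho$, a superscript ``$-$'' denotes evaluation at $(t-\rho,\beta)$, with $\beta$ unchanged.

\begin{lem}\label{lem:lin}
Let $q=\rho_\beta/\sqrt\rho\in(0,1)$. If $a$ is square integrable and measurable with respect to $(\F^-,\tilde Y)$, then
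\[
|\langle\xi-\Sigma N_\beta,a\rangle|\le q\,\|\Sigma\|\,\|a\| .
\]
\end{lem}
\begin{IEEEproof}
Let $\mathcal H=\sigma(X,\F^-)$ and $\Gamma=(B(t)-B(t-\rho))/\sqrt\rho$. Given $\mathcal H$, the vectors $\Gamma$ and $N_\beta$ are independent standard Gaussians, and $a$ is a function of $N_\beta$. The vector $m=\E[X|\F]$ is a function of $\F^-$ and $X'=\sqrt\rho X+\Gamma$. By Bayes' formula, its Jacobian in $\Gamma$ is $\sqrt\rho\,\Sigma$.

Let $\varphi(z)$ be the value of $\langle m,a\rangle$ when these functions are kept, but $\Gamma$ and $N_\beta$ are given cross-covariance $zI$. Then $\varphi(0)=\langle m,a\rangle$. For $z=q$ we can write $\tilde Y=qX'+\sqrt{1-q^2}\,\Gamma'$, with $\Gamma'$ independent of $(\mathcal H,\Gamma)$. Then $a$ is a function of $(\F^-,X',\Gamma')$, and $m$ is the conditional mean of $X$ given these. So $\varphi(q)=\langle X,a\rangle$, a quantity unaffected by the cross-covariance. Hence
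\[
\varphi(q)-\varphi(0)=\langle X-m,a\rangle=\rho_\beta\langle\xi,a\rangle .
\]
Expanding $m$ and $a$ in Hermite polynomials given $\mathcal H$, we get $\varphi(z)=\sum_{j\ge0}\varphi_jz^j$. Gaussian integration by parts and conditional independence give
\[
\varphi_1=\tfrac{\sqrt\rho}{n}\,\E\tr\big(\E[\Sigma|\mathcal H]\,\E[aN_\beta^\top|\mathcal H]\big)=\sqrt\rho\,\langle\Sigma N_\beta,a\rangle .
\]
The Cauchy--Schwarz and Gaussian Poincar\'e inequalities give
\[
\sum_{j\ge2}|\varphi_j|\le\|m-\E[m|\mathcal H]\|\,\|a\|\le\sqrt\rho\,\|\Sigma\|\,\|a\| .
\]
Thus $|\varphi(q)-\varphi(0)-q\varphi_1|\le q^2\sqrt\rho\,\|\Sigma\|\|a\|$. Divide by $\rho_\beta=q\sqrt\rho$.
\end{IEEEproof}

Apply the lemma to $a=\lambda(w(t)I-G^-)^{-1}(\phi^--G^-\tilde Y)$, which has $\|a\|=O(1)$. Given $\F$, both $N_\beta$ and $\phi-GN_\beta$ have second-moment matrix at most $I$. The resolvent identity therefore gives
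\[
\|\chi-a\|=O\big(\|\phi-\phi^-\|+\|G-G^-\|+\rho\big).
\]
By \eqref{eq:orth}, $\langle\chi,\xi\rangle=\langle\chi,\xi-\Sigma N_\beta\rangle$. Since $\|\Sigma N_\beta\|=\|\Sigma\|$, it follows that
\begin{equation}\label{eq:cross}
|\langle\chi,\xi\rangle|\le(\|\xi\|+\|\Sigma\|)\cdot O\big(\|\phi-\phi^-\|+\|G-G^-\|+\sqrt\rho\big).
\end{equation}

It remains to show that $\phi$ and $G$ vary slowly. For $W\in\{A,F\}$, put $\phi_W=\E[N_\beta|W,\F]$ and $G_W=\E[\phi_W\phi_W^\top|\F]$. Then $\phi=\phi_F-\phi_A$ and $G=G_F-G_A$. At fixed $\beta$, $\phi_W$ is a martingale in $t$, and $\E[G_W|\F^-]\succeq G_W^-\succeq0$. Hence
\[
\|\phi_W-\phi_W^-\|^2=\|\phi_W\|^2-\|\phi_W^-\|^2,\qquad\|G_W-G_W^-\|^2\le\|G_W\|^2-\|G_W^-\|^2 .
\]
The function $\Theta(t,\beta)=\sum_W(\|\phi_W\|^2+\|G_W\|^2)$ takes values in $[0,4]$. By the same argument it is nondecreasing in $t$, and
\[
\|\phi-\phi^-\|^2+\|G-G^-\|^2\le2(\Theta-\Theta^-).
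\]
Averaging over the shift $u$,
\[
\int_0^{\sqrt\rho}\!\int_\rho^{t_1}(\Theta-\Theta^-)(t,\beta(t))\,dt\,du\le\int_0^2\!\int_\rho^\infty(\Theta-\Theta^-)(t,\beta)\,dt\,d\beta\le8\rho .
\]
Choose $u$ for which the inner integral on the left is at most $8\sqrt\rho$. On $[0,\rho]$, use $|\langle\chi,\xi\rangle|=O(\|\xi\|)$. Then \eqref{eq:cross}, \eqref{eq:fub} and Cauchy--Schwarz give
\begin{equation}\label{eq:third}
\int_0^{t_1}|\langle\chi,\xi\rangle|\,dt=O(\rho^{1/4}).
\end{equation}

Insert \eqref{eq:split}, \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} in \eqref{eq:path}, and let $n\to\infty$. By \eqref{eq:dual},
\[
2C_2/\rho^2\le\Psi+(C+1)\eta+O(\rho^{1/4}).
\]
Let $\rho\to0$ and then $\eta\to0$.\hfill\IEEEQED

\section{Converse of Theorem~\ref{th:three}}\label{app:three}
This argument ignores $Z^n$ and holds for every $r$. Its single-letterization is the standard one for interactive protocols \cite{Kaspi,Tyagi,LCV}. Put $F=(A,\hat K)$ and $T_i=(X^{i-1},Y_{i+1}^n,F)$. Public discussion satisfies $I(X^n;Y^n|A)\le I(X^n;Y^n)$ \cite{AC}. Hence
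\[
nR-o(n)\le I(\hat K;X^n|A)\le I(X^n;Y^n)-I(X^n;Y^n|F)\le\frac{n\rho^2}2-\sum_iI(X_i;Y_i|T_i).
\]
The chain rule also gives
\[
\sum_iI(T_i;X_i|Y_i)\le H(F|Y^n)\le nR_1,\qquad\sum_iI(T_i;Y_i|X_i)\le H(F|X^n)\le nR_2+o(n).
\]
The pair $(X^{i-1},Y_{i+1}^n)$ is independent of the $i$th sample. Given this pair, $X_{i+1}^n$ and $Y^{i-1}$ act as independent private randomness of Alice and Bob. So $T_i$ is a one-letter chain for the $i$th sample, and Lemma~\ref{lem:exp} applies.

Let $\sigma_i=\Sigma^X_{T_i}$ and $\sigma_i'=\Sigma^Y_{T_i}$, and let $\bar\E$ denote $\E_Q$ averaged over $i$. Part (b) gives $2R/\rho^2\le1-\bar\E[\sigma\sigma']+O(\rho)+o(1)$. Part (c), with $J=1/(\sigma_i+\eta)$ and $J=1/(\sigma_i'+\eta)$, gives
\[
\bar\E\log[(\sigma+\eta)(\sigma'+\eta)]\ge-2(R_1+R_2)-O_\eta(\rho)-o(1).
\]
Since $\bar\E\sigma,\bar\E\sigma'\le1$, Jensen's inequality yields
\[
\bar\E[\sigma\sigma']\ge e^{-2(R_1+R_2)}-2\eta-\eta^2-O_\eta(\rho)-o(1).
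\]
Let $n\to\infty$, $\rho\to0$ and $\eta\to0$, in this order.\hfill\IEEEQED

\section{Proofs of Propositions~\ref{pr:gauss} and~\ref{pr:bin}}\label{app:gap}
Take an admissible $k$-letter chain with $r=2$. Let $U$ collect Alice's variables, and let $W$ and $V$ collect Bob's variables with $i<\zeta$ and $i\ge\zeta$, respectively. Then $k$ times the value is at most $I(U;Y)+I(V;X|UW)-I(V;Z|UW)$. By Lemma~\ref{lem:exp}(a), this equals
\begin{equation}\label{eq:kletter}
\tfrac{\rho^2}2\,\E\big[|m|^2+\tr((\Sigma-\gamma^2I)G)\big]+O(\rho^3),
\end{equation}
where $m=m^X_U$, $\Sigma=\Sigma^X_U$, $G=\E_Q[\Delta\Delta^\top|U]$ and $\Delta=m^Y_{UWV}-m^Y_{UW}$. We have $0\preceq G\preceq I$ and $\E_Q[\Sigma^Y_{UWV}|U]\preceq I-G$. Also $I(U;X)\le kR_1+O(\rho^2)$.

\subsection{Proof of Proposition~\ref{pr:gauss}}
Use the constants of Lemma~\ref{lem:dual}. Choose $g_1\in(g,1)$ with $\lambda\log\frac\mu{\mu-1}+\nu\log(1-g_1)<0$. Let $\tilde\psi$ be $\psi$ with $\log(1-x)$ replaced by $\log(1-\min(x,g_1))$. It is continuous and nonpositive on $[0,1]$, and it vanishes only at $0$ and $g$. Lemma~\ref{lem:exp}(c), with $J=(I-\min(G,g_1))^{-1}$, gives $\E\log\det J\le2kR_2+O(\rho)$.

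Put $S=\lambda(\mu I-G)^{-1}$ and $\delta=\E\,D(P_{X|U}\|\mathcal N(m,S))$. Using $\E\tr\Sigma=k-\E|m|^2$, we get
\[
2\lambda\delta=2\lambda I(U;X)+k(\mu-\lambda)+\lambda\E\log\det S-\mu\E|m|^2-\E\tr(\Sigma G).
\]
With \eqref{eq:dual}, the expectation in \eqref{eq:kletter} is therefore at most
\[
k\Psi-(\mu-1)\E|m|^2-2\lambda\delta+\E\tr\tilde\psi(G)+O(\rho).
\]

Suppose the proposition fails. By Theorem~\ref{th:two}, there are chains, along a sequence $\rho\to0$, for which $\E|m|^2$, $\delta$ and $\E\tr\tilde\psi(G)$ all tend to zero. Pass to a subsequence on which $G$ converges in law. The limit has its eigenvalues in $\{0,g\}$, so the limit $S_\infty$ of $S$ does not have the eigenvalue $1$.

On the other hand, $X$ is standard Gaussian. Since $\delta\to0$ and $m\to0$, Pinsker's inequality applied to its characteristic function gives
\[
e^{-|a|^2/2}=\E\,e^{-a^\top S_\infty a/2}\qquad\text{for all }a\in\mathbb R^k .
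\]
By uniqueness of Laplace transforms, $a^\top S_\infty a=|a|^2$ almost surely for each $a$. Thus $S_\infty=I$, a contradiction.\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{pr:bin}}
For $k=1$ we have $\Sigma\le1=\gamma^2$, and Pinsker's inequality gives $\E m^2\le2I(U;X)$. So \eqref{eq:kletter} is at most $\rho^2R_1+O(\rho^3)$.

For the lower bound we use a noisy form of the two-letter parity check of \cite{Maurer}. Let $k=2$ and $\epsilon=\sqrt{2R_1}$. Let $U$ be the product $X_1X_2$ passed through a binary symmetric channel with crossover probability $(1-\epsilon)/2$, and let $V=Y_1+UY_2$. The costs are at most $\epsilon^2=2R_1$ and $\log3\le2R_2$, so the chain is admissible. Here
\[
\Sigma=\begin{pmatrix}1&\epsilon U\\ \epsilon U&1\end{pmatrix},\qquad\Delta=\frac V2\binom1U,\qquad\E_Q[\Delta^\top(\Sigma-I)\Delta]=\epsilon .
\]
By Lemma~\ref{lem:exp}(a) with $\zeta=2$, the value is at least $\rho^2\epsilon/4-O(\rho^3)=\rho^2\sqrt{R_1/8}-O(\rho^3)$. Theorem~\ref{th:seq} completes the proof.\hfill\IEEEQED

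\end{document}
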